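\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cory}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{eg}{Example}
\numberwithin{equation}{section}

\newcommand\bbf{\mathbb F}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\pa{\mathsf A}
\newcommand\pl{\mathsf L}
\newcommand\ls{\leqslant}
\newcommand\gs{\geqslant}
\newcommand\bi{\mathbf i}
\newcommand\tu{\tilde u}
\newcommand\tv{\tilde v}
\newcommand\tb{\tilde\beta}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\End{End}
\DeclareMathOperator\cont{cont}

\title{The decomposable Specht modules labelled by bihooks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the decomposable Specht modules labelled by pairs of hook partitions, for the Iwahori--Hecke algebra of type $B$ in quantum characteristic at least $3$. This proves a conjecture of Speyer and Sutton, and also covers fields of characteristic $2$, which the conjecture leaves out. We show that a non-trivial idempotent endomorphism gives rise to homomorphisms in both directions between pieces of the two hooks, and we list these homomorphisms and compute their degrees.
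\end{abstract}

\section{Introduction}

Let $\bbf$ be a field of characteristic $p\gs0$. The Iwahori--Hecke algebra of type $B$ over $\bbf$ has a \emph{Specht module} $S^{(\la,\mu)}$ for each pair of partitions $(\la,\mu)$ of the appropriate total size. These are the simple modules when the algebra is semisimple. In general their structure depends on the quantum characteristic $e$ and on a pair of residues $(\kappa_1,\kappa_2)$ modulo $e$, and it is not even known which of them are decomposable.

In type $A$, decomposable Specht modules occur only when $e=2$. Hook partitions were dealt with by Murphy \cite{mu} and Speyer \cite{sp}, and further families were found by Dodge and Fayers \cite{df}, Donkin and Geranios \cite{dg}, and Bessenrodt, Bowman and Sutton \cite{bbs}. In type $B$ they also occur for $e\gs3$, provided $\kappa_1=\kappa_2$. Speyer and Sutton \cite{ss} studied \emph{bihooks}, that is, pairs of hook partitions. They found several families of decomposable Specht modules, and conjectured that there are no others labelled by bihooks when $e\neq2$ and $p\neq2$ \cite[Conjecture 4.2]{ss}. They proved this for bihooks of size at most $2e$, and checked it by computer up to size $22$ for $e\in\{3,4,5\}$ and $p\in\{0,3,5\}$. With Muth \cite{mss} they went on to study the structure of the modules in these families, and to decide which are decomposable when $p=2$. As far as we know, the completeness of the list has remained open.

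In this paper we prove the conjecture, with no restriction on $p$. In fact we show that outside the families of Speyer and Sutton, every endomorphism of degree zero is a scalar. The proof has a loose parallel in \cite{df}, where a summand is detected by a pair of homomorphisms in opposite directions: the two homomorphism spaces are found explicitly, and the maps are then combined. We study homomorphisms passing between the two components of a bihook.

Section \ref{backsec} contains the background we need, and Section \ref{resultsec} states the results. In Section \ref{homsec} we attach four homomorphisms to an endomorphism of a Specht module, and find the possibilities for each. The analysis then falls into two cases, which occupy Sections \ref{divsec} and \ref{ndivsec}. We complete the proofs in Section \ref{decsec}, and discuss what remains open in Section \ref{concsec}.

\section{Background results}\label{backsec}

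We fix an integer $e\gs3$. Congruences are modulo $e$ unless we say otherwise. For an integer $h$, we set $\chi(h)=1$ if $e\mid h$, and $\chi(h)=0$ otherwise.

\subsection{KLR algebras}

By the theorem of Brundan and Kleshchev \cite{bk1}, we may work with the Khovanov--Lauda--Rouquier algebras of type $A^{(1)}_{e-1}$; our reference is \cite{kmr}. Let $\alpha_i$ ($i\in\mathbb Z/e\mathbb Z$) be the simple roots, with the usual bilinear form. For each sum $\gamma$ of simple roots there is a graded algebra $R_\gamma$, generated by elements $y_r$ and $\psi_r$ and by idempotents $1_\bi$ labelled by the words $\bi$ of content $\gamma$. We have $\deg y_r=2$ and $\deg\psi_r1_\bi=-(\alpha_{i_r},\alpha_{i_{r+1}})$. The relations we shall calculate with are
\begin{align}
y_{r+1}\psi_r1_\bi&=(\psi_ry_r+1)1_\bi&&\text{if }i_r=i_{r+1},\label{rel1}\\
\psi_r^21_\bi&=\pm(y_r-y_{r+1})1_\bi&&\text{if }i_r=i_{r+1}\pm1,\label{rel2}\\
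\psi_{r+1}\psi_r\psi_{r+1}1_\bi&=(\psi_r\psi_{r+1}\psi_r\pm1)1_\bi&&\text{if }i_r=i_{r+2}=i_{r+1}\pm1.\label{rel3}
\end{align}
The signs will not matter. Modules are graded and finite-dimensional, and isomorphisms are up to a degree shift. A vector $x$ \emph{has word} $\bi$ if $1_\bi x=x$, and the length of the words is the \emph{rank} of the module. We often use the fact that the space of homomorphisms between two outer tensor products is the tensor product of the spaces of homomorphisms between their factors.

\subsection{Induction and restriction}

We write $X\circ Y$ for the module induced from $X\boxtimes Y$. It is the direct sum of the spaces $\psi_\omega(X\boxtimes Y)$, as $\omega$ runs over the shuffles of the strands of $X$ with those of $Y$. We write $\Res_{h,h'}$ for restriction to two blocks consisting of $h$ and $h'$ consecutive strands.

\begin{thm}[The Mackey Theorem {\cite[Proposition 2.18]{kl}}]\label{mackey}
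Suppose $X$ and $Y$ have ranks $m$ and $n$, and $h+h'=m+n$. The shuffles which put at most $k$ strands of $Y$ in the first block span a submodule of $\Res_{h,h'}(X\circ Y)$. The $k$th subquotient of this filtration is obtained from
\[
\Res_{h-k,\,m-h+k}X\boxtimes\Res_{k,\,n-k}Y
\]
by exchanging the two middle blocks, and then inducing the first two blocks together and the last two together. If the exchanged blocks have contents $\gamma$ and $\gamma'$, then $-(\gamma,\gamma')$ is added to all degrees.
\end{thm}

There is a similar filtration for three blocks. We also need the following form of Frobenius reciprocity.

\begin{thm}[{\cite[Theorem 2.2]{lv}}]\label{coind}
Suppose $Y$ is a module for $R_\gamma\otimes R_{\gamma'}$. Projection onto the top Mackey subquotient identifies homomorphisms from $X$ to the module induced from $Y$ with homomorphisms from the restriction of $X$ to $R_{\gamma'}\otimes R_\gamma$ into $Y$, the two blocks being exchanged. A map of degree $h$ corresponds to a map of degree $h+(\gamma,\gamma')$.
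\end{thm}

\subsection{Specht modules for hooks}

A \emph{row module} is a one-dimensional module with word $(i,i+1,i+2,\dots)$, and a \emph{column module} is one with word $(j,j-1,j-2,\dots)$. All the $y_r$ and $\psi_r$ act on them as zero, and we allow rank $0$. Suppose $A$ is a row module of rank $f$ and $B$ a column module of rank $g$. We call $A\circ B$ a \emph{product of lengths $(f,g)$}, with \emph{row part} $A$ and \emph{column part} $B$.

A shuffle can be recorded as a \emph{pattern} $\pi$, meaning a sequence of $f$ letters $\pa$ (for `arm') and $g$ letters $\pl$ (for `leg'). Let $[\pi]$ be the corresponding basis vector of $A\circ B$, so that $[\pa^f\pl^g]$ is the standard generator. The word of $\pi$ is found by writing the residues of $A$ in place of the $\pa$s and those of $B$ in place of the $\pl$s. If $\pi$ has $\pa\pl$ in positions $r,r+1$, then applying $\psi_r$ to $[\pi]$ changes these letters to $\pl\pa$.

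Write $(a\mid b)$ for the hook partition $(a+1,1^b)$. We call it a \emph{row} if $b=0$ and a \emph{column} if $a=0$. Let $A$ have word $(0,1,\dots,a)$, and let $B$ have word $(-1,\dots,-b)$. By \cite[\S5]{kmr}, the Specht module $S^{(a\mid b)}$ is the quotient of $A\circ B$ by the span of the patterns beginning with $\pl$. So the patterns beginning with $\pa$ give a basis. In particular, all words of $S^{(a\mid b)}$ begin with $0$, and $y_1$ acts as zero.

If $\beta=(u\mid v)$ is contained in $\la=(a\mid b)$, let $S^{\la/\beta}$ be the product whose parts have words $(u+1,\dots,a)$ and $(-v-1,\dots,-b)$. We also put $S^{\la/\varnothing}=S^\la$. When both parts of $S^{\la/\beta}$ are non-empty,
\begin{equation}\label{offset}
(\text{first residue of the row part})-(\text{first residue of the column part})\equiv|\beta|+1.
\end{equation}

The next three lemmas are standard; the full action of the generators on hook modules was found by Loubert \cite{lo}. The first follows at once from Theorem \ref{mackey} applied to $A\circ B$.

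\begin{lemma}\label{res}
Suppose $\la$ is a hook of size $m$ and $1\ls k\ls m$. Then $\Res_{k,m-k}S^\la$ is filtered by the number of $\pl$s among the first $k$ letters, with smaller numbers giving submodules. The subquotients are the modules $S^\beta\boxtimes S^{\la/\beta}$ for the hooks $\beta\subseteq\la$ of size $k$, and $[\pi\rho]$ corresponds to $[\pi]\boxtimes[\rho]$.
\end{lemma}

\begin{lemma}\label{words}\leavevmode
\begin{enumerate}
\item Suppose two patterns for hook modules have words which agree in the first $h$ places. Then their first $h$ letters differ only by exchanges $\pa\pl\leftrightarrow\pl\pa$ in positions $r,r+1$ with $e\mid r$, and possibly in position $h$ if $e\mid h$.
\item In a hook module, $y_j[\pi]=0$ unless $j\in\{r,r+1\}$ for some $r\equiv0$ such that $\pi$ has $\pl\pa$ in positions $r,r+1$. For such an $r$, applying $y_{r+1}$ to $[\pi]$ changes these letters to $\pa\pl$.
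\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that in both patterns the first $r-1$ letters consist of $u+1$ letters $\pa$ and $v$ letters $\pl$. The next residue is $u+1$ or $-v-1$, and these agree if and only if $e\mid r$. Suppose they both equal $i$, and the patterns differ in position $r$. The pattern with $\pa$ continues with residue $i+1$ or $i$, and the other with $i$ or $i-1$. Since $e\gs3$, the words can only continue to agree if the letters are $\pa\pl$ and $\pl\pa$. Now (1) follows by induction.

For (2), apply Lemma \ref{res} to cut after position $j$, and again to cut after position $j-1$. The element $y_j$ acts as zero on the resulting subquotients. So $y_j[\pi]$ is a combination of patterns with the same word as $\pi$, but with fewer $\pl$s among the first $j$ or the first $j-1$ letters. The first statement now follows from (1), and the second from the first and \eqref{rel1}.
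\end{proof}

For a pattern $\pi$ and $h\gs0$, define
\[
D_h(\pi)=\sum_{r:\ \pi_r=\pa}\bigl(\chi(h+r)-\chi(h+r-1)\bigr).
\]
The sum telescopes: a run of $\pa$s in positions $r+1,\dots,r'$ contributes $\chi(h+r')-\chi(h+r)$.

\begin{lemma}\label{deg}
Up to an overall shift, the vector $[\pi]$ in a hook module has degree $D_0(\pi)$.
\end{lemma}

\begin{proof}
If $\pi$ has $\pa\pl$ in positions $r,r+1$, then the two residues differ by $r$. So $\psi_r$ raises the degree by $\chi(r-1)-2\chi(r)+\chi(r+1)$, which is also the change in $D_0$.
\end{proof}

We therefore grade $S^\beta$ by $D_0$ and $S^{\la/\beta}$ by $D_{|\beta|}$. With these gradings, the identifications in Lemma \ref{res} preserve degrees. The following is a special case of \cite[Lemma 6.6]{kr}, in finite type $A$.

\begin{lemma}\label{real}
If $C$ is a row or column module of rank less than $e$, then $C\circ C$ is absolutely irreducible.
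\end{lemma}

\subsection{Specht modules for bihooks}

If $\kappa_1\neq\kappa_2$, then all Specht modules are indecomposable \cite[Corollary 3.12]{fs}. So from now on we take $\kappa_1=\kappa_2=0$. Then $S^{(\la,\mu)}\cong S^\la\circ S^\mu$ by \cite[Theorem 8.2]{kmr}. The Specht modules used in \cite{ss,mss} are the duals of these \cite[Theorem 7.25]{kmr}, which makes no difference to decomposability.

Suppose $\la=(a\mid b)$ and $\mu=(c\mid d)$ have sizes $m$ and $n$. We say that $(\la,\mu)$ is \emph{exceptional} if one of the following holds.
\begin{itemize}
\item[(E1)] $e\nmid m$, $a\equiv c$, $b\equiv d$, and either $b,d<e\ls a,c$ or $a,c<e\ls b,d$.
\item[(E2)] $e\mid m$, $e\mid n$, and $\la,\mu$ are both rows or both columns.
\item[(E3)] $\la=\mu$ and $m=e$.
\end{itemize}
These are exactly the bihooks in the families of Speyer and Sutton. Recall that the $e$-weight of $\la$ is $m/e$ if $e\mid m$, and $\lfloor a/e\rfloor+\lfloor b/e\rfloor$ otherwise.

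\begin{thm}[{\cite[Theorems 3.8 and 4.1]{ss}, \cite{mss}}]\label{known}
Suppose $(\la,\mu)$ is exceptional, and let $w\ls w'$ be the $e$-weights of its components. Then $S^{(\la,\mu)}$ is decomposable, except in the following cases, when it is indecomposable:
\begin{itemize}
\item $p$ is odd, $w=1$ and $p\mid w'+1$;
\item $p=2$ and $w\equiv w'\pmod{2^l}$, where $2^{l-1}\ls w<2^l$.
\end{itemize}
\end{thm}

Only the case $p=2$, $w>1$ of this theorem comes from \cite{mss}.

\section{The main results}\label{resultsec}

Dodge and Fayers \cite{df} test a candidate summand by finding all homomorphisms into and out of the Specht module and composing them. To prove indecomposability we must manage without a candidate, so we start from an idempotent endomorphism of $S^\la\circ S^\mu$. Its leading term exchanges $k$ strands of $S^\la$ with $k$ strands of $S^\mu$, for some $k$. This gives a homomorphism from a piece of $\la$ to a piece of $\mu$, a homomorphism in the opposite direction, and two homomorphisms between the pieces left behind.

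All the pieces are hook modules or products, so the four maps can be listed. Where Dodge and Fayers compute a scalar, we compute a degree. An idempotent has degree zero, and this turns out to be very restrictive.

\begin{mdframed}
\begin{thm}\label{main}
Suppose $e\gs3$, $\bbf$ is any field, and $\la,\mu$ are hook partitions. If $(\la,\mu)$ is not exceptional, then every endomorphism of $S^{(\la,\mu)}$ of degree zero is a scalar.
\end{thm}
\end{mdframed}

Together with Theorem \ref{known}, this gives the classification.

\begin{mdframed}
\begin{cory}\label{maincor}
Suppose $e\gs3$, and $\la,\mu$ are hook partitions with $e$-weights $w\ls w'$ (in some order). The Specht module labelled by $(\la,\mu)$ is decomposable if and only if $\kappa_1=\kappa_2$, the pair $(\la,\mu)$ is exceptional, and one of the following holds:
\begin{itemize}
\item $p=0$;
\item $p$ is odd, and either $w>1$ or $p\nmid w'+1$;
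\item $p=2$ and $w\not\equiv w'\pmod{2^l}$, where $2^{l-1}\ls w<2^l$.
\end{itemize}
In particular, \cite[Conjecture 4.2]{ss} is true.
\end{cory}
\end{mdframed}

\section{Homomorphisms between pieces of hooks}\label{homsec}

\subsection{Hook modules and products}

We first show that a homomorphism between these modules can only alter the two ends of a pattern. For maps between two hook modules, this is contained in the results of \cite{lo}.

\begin{lemma}\label{homs}
Suppose each of $X,Y$ is a hook module or a product, and $\theta:X\to Y$ is a non-zero homogeneous homomorphism. Let $[\pi]=[\pa^f\pl^g]$ be the generator of $X$. Then there are $\eps,\eta\in\{0,1\}$ such that $\theta[\pi]$ involves $[\rho]$, where
\[
\rho=\begin{cases}
\pl^\eps\pa^{f-\eps}\pl^{g-\eta}\pa^\eta&\text{if $Y$ is a product},\\
\pa^f\pl^{g-\eta}\pa^\eta&\text{if $Y$ is a hook module and $f>0$},\\
\pa\pl^{g-1-\eta}\pa^\eta&\text{if $Y$ is a hook module and $f=0$}.
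\end{cases}
\]
Furthermore:
\begin{enumerate}
\item if $Y$ is a hook module, $f>0$ and $\eta=0$, then $\theta[\pi]$ is a scalar multiple of $[\pi]$;
\item if $X$ is a hook module, $Y$ is a product and $\eps=0$, then the column part of $Y$ is empty.
\end{enumerate}
\end{lemma}

We call $\rho$ the \emph{leading pattern} of $\theta$. It has the same word as $\pi$, and it determines the degree of $\theta$. Note that (1) implies $\End(S^\la)=\bbf$ for every hook $\la$.

\begin{proof}
The vector $[\pi]$ spans a submodule $A\boxtimes B$ of $\Res_{f,g}X$, with $A$ a row module and $B$ a column module. Consider the highest subquotient of $\Res_{f,g}Y$ in which $\theta[\pi]$ has a non-zero component.

If $Y$ is a product, this subquotient has the form $(A_1\circ B_1)\boxtimes(A_2\circ B_2)$, and we get non-zero maps $A\to A_1\circ B_1$ and $B\to A_2\circ B_2$. By Theorem \ref{coind} these maps are unique up to scaling, and each involves the pattern in which all the $\pl$s come first. So the word of $A$ begins with the word of $B_1$, and the word of $B$ ends with the word of $A_2$. Since $e\gs3$, no word of length $2$ belongs to both a row and a column. So the ranks $\eps$ of $B_1$ and $\eta$ of $A_2$ are at most $1$, as required.

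If $Y$ is a hook module and $f>0$, the subquotient has the form $S^\beta\boxtimes(A_2\circ B_2)$, and we treat the second factor as before. The image of $A$ in $S^\beta$ has word $(0,1,\dots,f-1)$. By Lemma \ref{words}(1), the only patterns with this word are $\pa^f$ and, if $e\mid f$, $\pa^{f-1}\pl$. The second is not killed by $\psi_{f-1}$, so $\beta$ is a row. Hence our subquotient is a submodule. It is one-dimensional if $\eta=0$, which proves (1). If $Y$ is a hook module and $f=0$, then $\pi$ must have the same word as $\pa\pl^{g-1}$, and we apply Lemma \ref{words}(1) directly.

Finally, in the situation of (2), a non-empty column part would begin with residue $-1$. By Theorem \ref{coind}, $X$ would then have a word beginning with $-1$, which is impossible.
\end{proof}

\subsection{The leading term of an endomorphism}\label{leadsec}

\begin{mdframed}
\textbf{Standing assumptions for the rest of Section \ref{homsec} and for Sections \ref{divsec} and \ref{ndivsec}.}
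$\la=(a\mid b)$ and $\mu=(c\mid d)$ have sizes $m$ and $n$. We write $M=S^\la$ and $N=S^\mu$, and $\varphi$ is a non-scalar endomorphism of $M\circ N$ of degree zero.
\end{mdframed}

Define the \emph{depth} of $\varphi$ to be the least $k$ such that $\varphi(M\boxtimes N)$ lies in the $k$th step of the Mackey filtration of $\Res_{m,n}(M\circ N)$. Since $\End(M\boxtimes N)=\bbf$, we have $k\gs1$. Put
\[
s=m-k,\qquad t=n-k.
\]
Project $\varphi(M\boxtimes N)$ to the $k$th subquotient, and apply Theorem \ref{coind} in each of the two blocks. This gives a non-zero map
\[
\Theta:\Res_{k,s}M\boxtimes\Res_{t,k}N\longrightarrow\Res_{s,k}M\boxtimes\Res_{k,t}N.
\]
It intertwines the actions on blocks $1,2,3,4$ of the source with the actions on blocks $3,1,4,2$ of the target. We keep just one non-zero component of $\Theta$, in which the first block of the source has content $\gamma$, say. The other three blocks then have contents $\cont\la-\gamma$, $\cont\mu-\gamma$ and $\gamma$, so
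\[
0=\deg\varphi=\deg\Theta-(\gamma,\gamma)-(\gamma,\cont\la-\gamma)-(\gamma,\cont\mu-\gamma).
\]
Each of these blocks has the content of a hook or of $\varnothing$. If such a partition has size $h$, its content has square norm $2-2\chi(h)$. Hence
\begin{equation}\label{degtheta}
\deg\Theta+\chi(m)-\chi(s)+\chi(n)-\chi(t)=0.
\end{equation}

Now filter the source and target of $\Theta$ using Lemma \ref{res}, ordering pairs of subquotients lexicographically. Take the first step of the source on which $\Theta$ is non-zero, and the first step of the target containing its image. We obtain a non-zero map
\[
\bar\Theta:S^\beta\boxtimes S^{\la/\beta}\boxtimes S^\tau\boxtimes S^{\mu/\tau}\longrightarrow S^\sigma\boxtimes S^{\la/\sigma}\boxtimes S^{\tb}\boxtimes S^{\mu/\tb},
\]
where $\beta=(u\mid v)$ and $\tb=(\tu\mid\tv)$ have size $k$, and $\sigma,\tau$ have sizes $s,t$. So there are non-zero homogeneous homomorphisms
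\[
\theta_1:S^\beta\to S^{\tb},\qquad\theta_2:S^{\la/\beta}\to S^\sigma,\qquad\theta_3:S^\tau\to S^{\mu/\tb},\qquad\theta_4:S^{\mu/\tau}\to S^{\la/\sigma}
\]
whose degrees add up to $\deg\Theta$. We set
\[
\delta_1=\deg\theta_1,\quad\delta_2=\deg\theta_2+\chi(m)-\chi(s),\quad\delta_3=\deg\theta_3+\chi(n)-\chi(t),\quad\delta_4=\deg\theta_4.
\]
Then \eqref{degtheta} becomes
\begin{equation}\label{sum}
\delta_1+\delta_2+\delta_3+\delta_4=0.
\end{equation}
If $s=0$ then $\delta_2=\chi(k)-1$, and if $t=0$ then $\delta_3=\chi(k)-1$.

\subsection{The four homomorphisms}

The first map is described directly by Lemma \ref{homs}:
\begin{equation}\label{first}
\text{either $\tb=\beta$ and $\delta_1=0$, or $e\mid k$, $\tb=(u+1\mid v-1)$ and $\delta_1=1$.}
\end{equation}
In the next three lemmas, $f,g,\eps,\eta$ and $\rho$ are the data which Lemma \ref{homs} attaches to the map under discussion.

\begin{lemma}\label{second}
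If $s>0$, then $\theta_2$ falls into one of the following cases.
\[
\begin{array}{c|c|c|c|c}
\text{case}&\text{definition}&\text{lengths of }S^{\la/\sigma}&\delta_2&\text{consequence}\\\hline
\mathrm{P1}&u<a,\ \eta=0&(u+1,v)&\chi(k)-1&\\
\mathrm{P2}&u<a,\ \eta=1&(u,v+1)&\chi(k)&e\mid m\\
\mathrm{P3}&u=a,\ \eta=0&(u,v+1)&\chi(m)-\chi(s)-1&\sigma\text{ is a column}\\
\mathrm{P4}&u=a,\ \eta=1&(u-1,v+2)&\chi(k)-1&e\mid s
\end{array}
\]
In cases $\mathrm{P1}$ and $\mathrm{P2}$ we have $u\equiv-1$, and if $e\nmid k$ then $\sigma$ is a row and $v=b-\eta$. In cases $\mathrm{P3}$ and $\mathrm{P4}$ we have $v\equiv-1$.
\end{lemma}

\begin{proof}
Here $f=a-u$ and $g=b-v$. Counting the letters of $\rho$ gives $\sigma$, and hence the lengths.

Suppose $f>0$, and compare the words of $\pi$ and $\rho$. The first letter gives $u\equiv-1$. If $g>\eta$, the first $\pl$ gives $v\equiv0$, so that $e\mid k$. If $\eta=1$, the last letter gives $-b\equiv a+1$, so that $e\mid m$. We have
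\[
\deg\theta_2=\chi(f)-1+\eta\bigl(\chi(s)-\chi(s-1)\bigr)-\chi(k+f)+\chi(k).
\]
If $e\mid k$, this gives $\delta_2=\eta$. If $e\nmid k$, then $f=s-\eta$, and it gives $\delta_2=\eta-1$.

Suppose $f=0$. The first letter gives $v\equiv-1$. If $\eta=1$, the last letter gives $1-s\equiv1$. So $\deg\theta_2=\eta-1$, and the values of $\delta_2$ follow.
\end{proof}

\begin{lemma}\label{third}
If $t>0$, then $\theta_3$ falls into one of the following cases.
\[
\begin{array}{c|c|c|c|c}
\text{case}&(\eps,\eta)&\text{lengths of }S^{\mu/\tau}&\delta_3&\text{consequence}\\\hline
\mathrm{Q1}&(1,0)&(\tu,\tv+1)&1+\chi(n)-\chi(t)&\\
\mathrm{Q2}&(1,1)&(\tu+1,\tv)&3-\chi(t)&e\mid n\\
\mathrm{Q3}&(0,0)&(\tu+1,\tv)&1-\chi(k)+2\chi(n)-2\chi(t)&\tau\text{ is a row}\\
\mathrm{Q4}&(0,1)&(\tu+2,\tv-1)&\chi(k)&e\mid t
\end{array}
\]
In cases $\mathrm{Q1}$ and $\mathrm{Q2}$ we have $\tv\equiv-1$, and if $e\nmid k$ then $\tau$ is a column and $\tu=c-\eta$. In cases $\mathrm{Q3}$ and $\mathrm{Q4}$ we have $\tu\equiv-1$ and $\tv=d$.
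\end{lemma}

\begin{proof}
Here $\tau=(f-1\mid g)$, and again the lengths are found by counting letters.

Suppose $\eps=1$. The first letter of $\rho$ gives $\tv\equiv-1$. If $f>1$, the second gives $\tu\equiv0$, so that $e\mid k$. If $\eta=1$, the last $\pa$ and the last $\pl$ give $c\equiv-g$ and $-d\equiv1-g$, so that $e\mid n$. Since either $f=1$ or $e\mid k$, we have
\[
\deg\theta_3=\chi(k+f)-\chi(k+1)+\eta-\bigl(\chi(f)-1\bigr)=1+\eta.
\]

Suppose $\eps=0$. By Lemma \ref{homs}(2), $\tv=d$, $g=\eta$ and $\rho=\pa^t$. The first letter gives $\tu\equiv-1$. If $\eta=1$, the last letter gives $t-1\equiv-1$. In this case $\deg\theta_3=\chi(n)-\chi(k)-\chi(t-\eta)+1$.
\end{proof}

\begin{lemma}\label{fourth}
If $s,t>0$, then $\theta_4$ satisfies the following.
\begin{enumerate}
\item Suppose $\eps=1$. If $g>\eta$ then $e\mid t$, and if $f>1$ then $e\mid s$.
\item Suppose $\eta=1$. If $f>\eps$ then $e\mid n$, and if $g>1$ then $e\mid m$.
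\item If $s\equiv t$, then $\delta_4=\eps\bigl(\chi(s)-\chi(s+1)\bigr)+\eta\bigl(\chi(m)-\chi(m-1)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the first residue $i$ of the row part of the source begins the column part of the target. If $g>\eta$, it is followed there by the first residue of the column part of the source, which is therefore $i-1$. If $f>1$, the row part of the target begins with $i+1$. Now apply \eqref{offset}.

In (2), the last residue $-d$ of the column part of the source ends the row part of the target, so $a\equiv-d$. If $f>\eps$, it is preceded there by $c$, so $-d\equiv c+1$. If $g>1$, the column part of the target ends with $1-d$, so $-b\equiv a+1$.

Part (3) is immediate from $\delta_4=D_s(\rho)-D_t(\pi)$.
\end{proof}

\section{Endomorphisms whose depth is divisible by $e$}\label{divsec}

\begin{mdframed}
\textbf{Standing assumptions for this section.} We keep the notation of \S\ref{leadsec}, and assume $e\mid k$.
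\end{mdframed}

Now $m\equiv s$ and $n\equiv t$, and the tables simplify as follows.
\[
\begin{array}{c|ccccc}
&\mathrm{P1}&\mathrm{P2}&\mathrm{P3}&\mathrm{P4}&s=0\\\hline
u\bmod e&-1&-1&0&0&\\
\delta_2&0&1&-1&0&0
\end{array}
\qquad
\begin{array}{c|ccccc}
&\mathrm{Q1}&\mathrm{Q2}&\mathrm{Q3}&\mathrm{Q4}&t=0\\\hline
\tu\bmod e&0&0&-1&-1&\\
\delta_3&1&2&0&1&0
\end{array}
\]

\subsection{Maps which do not lift}

Some choices of $\theta_1,\dots,\theta_4$ satisfy \eqref{sum} but cannot come from a map $\Theta$, because the filtration in Lemma \ref{res} need not split.

\begin{lemma}\label{nolift}
Suppose $\tb=\beta$.
\begin{enumerate}
\item If $s>0$, then we are in case $\mathrm{P1}$ with $v=b$, case $\mathrm{P2}$, or case $\mathrm{P3}$ with $a=0$.
\item If $t>0$, then we are in case $\mathrm{Q1}$ with $\tu=c$, case $\mathrm{Q2}$, or case $\mathrm{Q3}$ with $d=0$.
\end{enumerate}
\end{lemma}

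\begin{proof}
(1) Block $2$ of the source of $\Theta$ is matched with the first $s$ strands of $M$. So $\Theta$ kills $x\boxtimes N$ if $x$ lies in the image of $y_{k+1}$, or if $x$ has a word with a non-zero entry in position $k+1$.

Suppose the statement fails. Then $u\gs1$ and $v<b$; let $P=\pa^u\pl^v$, which has length $k-1$. In cases P3 and P4, let $\pi'=\pl^{b-v}$. By Lemma \ref{words}(2),
\[
[P\pa\pi']=y_{k+1}[P\pl\pa\pl^{b-v-1}].
\]
In case P1, let $Q=\pa^{a-u-1}\pl^{b-v-1}$ and $\pi'=\pa\pl Q$. The word of $x=[P\pa\pi']$ has entries $-1,0,-1$ in positions $k,k+1,k+2$. By Lemma \ref{words}(1), every word of $M$ which begins with the word of $P$ continues with $-1$, so $\psi_kx=0$. Now \eqref{rel3} gives
\[
x=\pm\psi_{k+1}\psi_k\psi_{k+1}x=\pm\psi_{k+1}[P\pl\pa\pa Q],
\]
and the word of $P\pl\pa\pa Q$ has $-1$ in position $k+1$.

So in each case $\bar\Theta$ kills $[P\pa]\boxtimes[\pi']\boxtimes S^\tau\boxtimes S^{\mu/\tau}$. But $\bar\Theta$ is the identity on the first factor, since $\End(S^\beta)=\bbf$. In cases P3 and P4, $[\pi']$ spans $S^{\la/\beta}$. In case P1, Lemma \ref{homs}(1) shows that every map $S^{\la/\beta}\to S^\sigma$ is a multiple of the natural surjection, which does not kill $[\pi']$. Hence $\bar\Theta=0$, a contradiction.

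(2) Write a vector in the image of $\Theta$ as $\sum_\pi[\pi]\boxtimes\xi_\pi$, with $\xi_\pi\in N$. Block $4$ of the target is matched with the first $t$ strands of $N$. So $y_{k+1}\xi_\pi=0$, and the words occurring in $\xi_\pi$ and (if $t>1$) in $\psi_{k+1}\xi_\pi$ all have $0$ in position $k+1$.

Suppose the statement fails. Then $\tv\gs1$; let $P=\pa^{\tu+1}\pl^{\tv-1}$, and let $\rho$ be the leading pattern of $\theta_3$. The map $\bar\Theta$ is non-zero on some basis vector whose first and third factors are the generators of $S^\beta$ and $S^\tau$. Applying $\Theta$ to the corresponding basis vector of $M\boxtimes N$, we find some $\xi=\xi_\pi$ which has the word of $P\pl\rho$ and involves a pattern with $\tv$ letters $\pl$ in its first $k$ positions.

In cases Q3 and Q4, $\rho$ begins with $\pa$. By Lemma \ref{words}(1), every pattern in $\xi$ has $\pl\pa$ or $\pa\pl$ in positions $k,k+1$, and we have just seen that $\pl\pa$ occurs. So $y_{k+1}\xi\neq0$ by Lemma \ref{words}(2), a contradiction.

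In case Q1, $\rho$ begins with $\pl\pa$, since $\tu<c$. By Lemma \ref{words}(1), every pattern in $\xi$ has the form $P'\pl\pl\pa Q'$ with $P'$ of length $k-1$, and the three displayed letters have residues $1,0,1$. By \eqref{rel2} and Lemma \ref{words}(2),
\[
\psi_{k+1}[P'\pl\pl\pa Q']=\psi_{k+1}^2[P'\pl\pa\pl Q']=\pm[P'\pa\pl\pl Q'].
\]
So $\psi_{k+1}\xi$ is non-zero, and its word has $1$ in position $k+1$. This is again a contradiction.
\end{proof}

\begin{eg}
Take $e=3$, $\la=\mu=(3\mid3)$ and $k=6$, so that $\sigma=\tau=(1)$. If $\beta=\tb=(2\mid3)$, then all four maps can be taken to be identity maps. We are in cases P1 and Q3, and every $\delta_i$ is zero, but Lemma \ref{nolift}(2) rules this out. If instead $\beta=(2\mid3)$ and $\tb=(3\mid2)$, then we are in cases P1 and Q1. Now $(\delta_1,\delta_2,\delta_3,\delta_4)=(1,0,1,0)$, which is ruled out by \eqref{sum}.
\end{eg}

\subsection{Adding the degrees}

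\begin{propn}\label{divprop}
One of the following holds:
\begin{itemize}
\item[\textup{(i)}] $\la$ and $\mu$ are both rows or both columns, $m\equiv n$, and $m,n\gs e$;
\item[\textup{(ii)}] $\la=\mu$, $e\mid m$ and $k=m$.
\end{itemize}
\end{propn}

\begin{proof}
The inequalities in (i) are automatic, since $k\gs e$. In this proof $f,g,\eps,\eta$ refer to $\theta_4$.

\medskip\noindent\fbox{$s,t>0$ and $\tb\neq\beta$}
Here $\tu=u+1$, so we are in case P1 or P2, and in case Q1 or Q2. Then $u\gs2$, and $v$ is a positive multiple of $e$. So $(f,g)$, which is $(u+1,v)$ or $(u+2,v-1)$, has both entries at least $2$. If $\eps=\eta=0$, then $s\equiv t$ by \eqref{offset}. Otherwise $s\equiv t\equiv0$ by Lemma \ref{fourth}(1,2). In either case $\delta_4=\eps+\eta$. As $\delta_1=\delta_3-\chi(n)\cdot(\delta_3-1)=1$ and $\delta_2\gs0$, the left-hand side of \eqref{sum} is positive, a contradiction.

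\medskip\noindent\fbox{$s,t>0$ and $\tb=\beta$}
We use Lemma \ref{nolift}. If $u\equiv-1$, we are in case Q3 with $d=0$. So $\mu$ is a row, $v=0$ and $(f,g)=(k,0)$.
\begin{itemize}
\item In case P1 we have $b=v=0$, so $\la$ is a row. The last residues in the source and target of $\theta_4$ give $a\equiv c$, so (i) holds.
\item In case P2, $\theta_4$ has leading pattern $\pl\pa^{k-1}$, and $e\mid m$. So $(\delta_1,\delta_2,\delta_3,\delta_4)=(0,1,0,1)$, contradicting \eqref{sum}.
\end{itemize}
If $u\equiv0$, we are in case P3 with $a=0$. So $\la$ is a column, $u=0$, and $S^{\la/\sigma}$ has lengths $(0,k)$.
\begin{itemize}
\item In case Q1 we have $c=\tu=0$, so $\mu$ is a column. The last residues give $b\equiv d$, so (i) holds.
\item In case Q2, $\theta_4$ sends $\pa\pl^{k-1}$ to $\pl^k$, and $e\mid t$. So $(\delta_1,\delta_2,\delta_3,\delta_4)=(0,-1,2,1)$, contradicting \eqref{sum}.
\end{itemize}

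\noindent\fbox{$s=0<t$}
Here $\beta=\la$, and $\theta_4$ maps $S^{\mu/\tau}$ to the hook module $S^\la$. So the generator of $S^{\mu/\tau}$ has first residue $0$.

If $f=0$, we are in case Q1 with $\tu=0$. Then $\tb=\beta$ by \eqref{first}, and $c=0$ by Lemma \ref{nolift}. So $\la$ and $\mu$ are columns. The first residue of $S^{\mu/\tau}$ is $-t$, so $e\mid t$ and (i) holds.

If $f>0$, we claim that $e\mid t$. In case Q3 the row part of $S^{\mu/\tau}$ begins with $t$, and in case Q4 the claim is known. In cases Q1 and Q2 we have $g\gs\tv\gs2$, so the leading pattern of $\theta_4$ shows that the column part begins with $-1$; now use \eqref{offset}. It follows that $\delta_4=\eta$, so all the $\delta_i$ are non-negative. By \eqref{sum}, $\tb=\beta$ and we are in case Q3. Lemma \ref{nolift} gives $d=0$, so $\mu$ and $\la=\tb$ are rows, and (i) holds.

\medskip\noindent\fbox{$t=0<s$}
Here $\tb=\mu$, and $\theta_4$ maps the hook module $S^\mu$ to $S^{\la/\sigma}$.

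If $\eps=0$, then $S^{\la/\sigma}$ has empty column part by Lemma \ref{homs}(2), so we are in case P1 with $v=0$. Then $\tb=\beta$ by \eqref{first}, and $b=0$ by Lemma \ref{nolift}. So $\la$ and $\mu$ are rows. The first residue of $S^{\la/\sigma}$ is $s$, so $e\mid s$ and (i) holds.

If $\eps=1$, the column part of $S^{\la/\sigma}$ begins with $0$, and we claim that $e\mid s$. In case P3 this column part begins with $-s$, and in case P4 the claim is known. In cases P1 and P2 the row part has length $c+\eta\gs u\gs2$. So $c\gs1$ and the row part begins with $1$; now use \eqref{offset}. It follows that $\delta_4=1+\eta$. By \eqref{sum}, $\tb=\beta$ and we are in case P3. Lemma \ref{nolift} gives $a=0$, so $\la$ and $\mu=\beta$ are columns, and (i) holds.

\medskip\noindent\fbox{$s=t=0$}
We have non-zero maps in both directions between $S^\la$ and $S^\mu$. By Lemma \ref{homs}, a map between hook modules cannot shorten the arm. So $\la=\mu$, and (ii) holds.
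\end{proof}

\section{Endomorphisms whose depth is not divisible by $e$}\label{ndivsec}

\begin{mdframed}
\textbf{Standing assumptions for this section.} We keep the notation of \S\ref{leadsec}, and assume $e\nmid k$.
\end{mdframed}

\begin{propn}\label{ndivprop}
The following holds:
\begin{itemize}
\item[\textup{(iii)}] $e\nmid m$, $a\equiv c$, $b\equiv d$, and $a,b$ are not both divisible by $e$.
\end{itemize}
\end{propn}

\begin{proof}
By \eqref{first}, $\tb=\beta$ and $\delta_1=0$. If $s=t=0$, then $\la=\mu$ and $(\delta_1,\delta_2,\delta_3,\delta_4)=(0,-1,-1,0)$, contradicting \eqref{sum}. So Lemma \ref{second} or Lemma \ref{third} applies, and one of $u,v$ is congruent to $-1$. The other is then congruent to $k$. In particular, neither is divisible by $e$, and $u,v\gs1$. Again $f,g,\eps,\eta$ refer to $\theta_4$.

\medskip\noindent\fbox{$s=0<t$}
Here $\beta=\la$. The row part of $S^{\mu/\tau}$ has length at least $u$, and must begin with $0$. In cases Q1 and Q2, $\tau$ is a column, so this row part begins with $1$. Hence we are in case Q3 or Q4, and $e\mid t$. Now $d=b$ and $c=a+t\equiv a\equiv-1$, so (iii) holds.

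\medskip\noindent\fbox{$t=0<s$}
Here $\beta=\mu$. The column part of $S^{\la/\sigma}$ has length at least $v$, so by Lemma \ref{homs}(2) we have $\eps=1$, and this column part begins with $0$. In cases P1 and P2, $\sigma$ is a row, so it begins with $-1$. Hence we are in case P3 or P4, and $e\mid s$. Now $a=c$ and $b=d+s\equiv d\equiv-1$, so (iii) holds.

\medskip
From now on $s,t>0$. We have $f\gs u\gs1$, and the column part of $S^{\la/\sigma}$ has length $g+\eps-\eta\gs v\gs1$. We shall twice use the following consequence of the tables: if $e$ divides both $m$ and $n$, then it divides neither $s$ nor $t$, cases P4 and Q4 do not occur, and
\begin{equation}\label{both}
\delta_2\gs-1,\qquad\delta_3\gs2.
\end{equation}

\noindent\fbox{$\eta=0$}
If $g>0$, then the last residues of the two column parts give $b\equiv d$. If $g=0$, we are in case Q4 with $v=d=1$. The target then has column part of length $1$, so we are in case P1, and $b=v=d$.

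If $f>\eps$, then the last residues of the two row parts give $a\equiv c$. Otherwise $f=1$, so we are in case Q1 with $u=c=1$. The target then has empty row part, so we are in case P4, and $a=u=c$.

Hence $a\equiv c$, $b\equiv d$ and $m\equiv n$. Suppose $e\mid m$. Then $g>0$ and $e\nmid t$, so $\eps=0$ by Lemma \ref{fourth}(1). So $\delta_4=0$, and \eqref{both} contradicts \eqref{sum}. Therefore $e\nmid m$, which excludes case P2. In case P1 we have $b=v\not\equiv0$, and in cases P3 and P4 we have $a=u\not\equiv0$. So (iii) holds.

\medskip\noindent\fbox{$\eta=1$, $\eps=0$}
Here $f\gs1$ and $g\gs2$. By Lemma \ref{fourth}, $e$ divides $m$ and $n$, and $\delta_4=1$. So \eqref{both} contradicts \eqref{sum}.

\medskip\noindent\fbox{$\eta=\eps=1$}
The source and target of $\theta_4$ have the same lengths, so $(f,g)$ is $(u+1,v)$ or $(u,v+1)$. Since $e$ cannot divide both $t$ and $n$, Lemma \ref{fourth} shows that $f=1$ or $g=1$.

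If $(f,g)=(u+1,v)$, then $f>1$ and $g=1$. We are in case P1, and in case Q2 or Q3. Lemma \ref{fourth} gives $e\mid s$ and $e\mid n$, so $\delta_2=-1$, $\delta_3=3$ and
\[
\delta_4=D_s(\pl\pa^{k-1})-D_t(\pa^{k-1}\pl)=0.
\]
If $(f,g)=(u,v+1)$, then $g>1$ and $f=1$. We are in case P2 or P3, and in case Q1. Lemma \ref{fourth} gives $e\mid t$ and $e\mid m$, so $\delta_2=\delta_3=0$ and
\[
\delta_4=D_s(\pl^{k-1}\pa)-D_t(\pa\pl^{k-1})=2.
\]
Both possibilities contradict \eqref{sum}.
\end{proof}

\section{Decomposability of Specht modules}\label{decsec}

Conditions (ii) and (iii) still allow pairs which are not exceptional. We deal with them in turn.

\begin{lemma}\label{top}
Suppose $\la=(a\mid b)$ has size $m$, with $a,b>0$, $e\mid m$ and $m>e$. Then $S^\la\circ S^\la$ has no endomorphism of depth $m$.
\end{lemma}

\begin{proof}
Since $m\gs2e$, one of $a,b$ is at least $e$. If one of them is congruent to $-1$, then the other is a positive multiple of $e$. So either $a\gs e$ and $a\not\equiv-1$, or $b\gs e$ and $b\not\equiv-1$. We assume the former; the other case is the same, with a column in place of a row.

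Take $1\ls h<e$ with $h\equiv a+1$, and let $C$ be the row module with word $(0,\dots,h-1)$ and basis vector $z$. The leg of $\la$ begins with residue $-1$ and ends with residue $h$, and neither of these occurs in $C$. So by Lemma \ref{res}, the summand of $\Res_{m-h,h}S^\la$ whose second block has the content of $C$ is $X\boxtimes C$, where $X=S^{(a-h\mid b)}$. Similarly, the summand of $\Res_{h,m-h}S^\la$ whose first block has the content of $C$ is $C\boxtimes Y$, where $Y=S^{\la/(h)}$.

Restrict $S^\la\circ S^\la$ to three blocks having the contents of $X$, $C\circ C$ and $Y$. The bottom step of the Mackey filtration is
\[
Z=X\boxtimes(C\circ C)\boxtimes Y.
\]
In the top subquotient, the first block comes entirely from the second copy of $S^\la$ and the last block from the first copy. This subquotient is also isomorphic to $Z$. So an endomorphism $\varphi$ of $S^\la\circ S^\la$ induces an endomorphism $\bar\varphi$ of $Z$, from the bottom to the top. By Lemma \ref{real}, $\bar\varphi$ preserves the subspace $X\boxtimes\bbf(z\boxtimes z)\boxtimes Y$.

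Now suppose $\varphi$ has depth $m$, and let $\omega_j$ denote the shuffle exchanging two blocks of size $j$. Since $\End(S^\la)=\bbf$, we can rescale $\varphi$ so that for non-zero $x\in X$ and $x'\in Y$
\[
\varphi\bigl((x\boxtimes z)\boxtimes(z\boxtimes x')\bigr)=\psi_{\omega_m}\bigl((z\boxtimes x')\boxtimes(x\boxtimes z)\bigr)+(\text{terms with shorter shuffles}).
\]
In the top subquotient, the first term becomes $x\boxtimes\psi_{\omega_h}(z\boxtimes z)\boxtimes x'$. Each of the other terms either vanishes or has a shorter shuffle in the middle block. So $\bar\varphi$ does not preserve the subspace above, a contradiction.
\end{proof}

The next lemma is a standard reduction by $i$-restriction; reductions of this kind are also used in \cite[\S4]{ss}.

\begin{lemma}\label{reduce}
Suppose $\la=(a\mid b)$ and $\mu=(c\mid d)$ satisfy $a\equiv c$, $b\equiv d$ and $e\nmid|\la|$. Replace each of $a,b,c,d$ by the largest multiple of $e$ not exceeding it, to obtain $\la^\circ$ and $\mu^\circ$. Then $\End(S^{(\la,\mu)})$ embeds in $\End(S^{(\la^\circ,\mu^\circ)})$ as a graded algebra.
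\end{lemma}

\begin{proof}
We may assume that one of $a,-b$ has a non-zero residue $i$. The addable nodes of $\la$ and $\mu$ have residues among $a+1$, $-b-1$ and $0$. None of these equals $i$, because $a+b+1\not\equiv0$. Let $\la^-,\mu^-$ be obtained by removing all removable nodes of residue $i$, and let $r$ be the total number removed.

Since $i\neq0$, the arm of $\la$ is shortened if and only if the arm of $\mu$ is, and likewise for the legs. The integer parts of $a/e,\dots,d/e$ do not change. Also $e\nmid|\la^-|$: if $\la$ loses one node then $a\not\equiv-b$ and $|\la^-|=a+b$, while if it loses two then $a\equiv-b$ and $|\la^-|\equiv-1$. So by induction it suffices to embed $\End(S)$ in $\End(S^{(\la^-,\mu^-)})$, where $S=S^{(\la,\mu)}$.

The exact functors $E_i$ and $F_i$ of $i$-restriction and $i$-induction give an integrable action of $\mathfrak{sl}_2$ on the Grothendieck group of the cyclotomic algebras. On classes of Specht modules they act by removing and adding nodes of residue $i$ \cite[\S4]{bk2}. So $F_iS=0$, and the class of each composition factor $L$ of $S$ is a lowest weight vector of weight $-r$. Hence $E_i^rL\neq0$. It follows that a non-zero endomorphism of $S$ has non-zero restriction to $E_i^rS$.

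Regard $E_i^rS$ as a summand of the restriction of $S$ to two blocks, the second having content $r\alpha_i$. By Theorem \ref{mackey} and Lemma \ref{res}, it is isomorphic to $S^{(\la^-,\mu^-)}\boxtimes K$, where $K$ is induced from $r$ copies of the one-dimensional module with word $(i)$. This $K$ is the absolutely irreducible module for the nil-Hecke algebra $R_{r\alpha_i}$ \cite[\S2.2]{kl}. So the endomorphism algebra of this summand is $\End(S^{(\la^-,\mu^-)})$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $S^{(\la,\mu)}$ has a non-scalar endomorphism of degree zero. By Propositions \ref{divprop} and \ref{ndivprop}, one of (i), (ii) and (iii) holds.

If (i) holds, then $(\la,\mu)$ satisfies (E2) if $e\mid m$, and (E1) otherwise. If (ii) holds, then by Lemma \ref{top} $\la$ is a row, a column or a hook of size $e$, so (E2) or (E3) holds.

Suppose (iii) holds. By Lemma \ref{reduce}, $S^{(\la^\circ,\mu^\circ)}$ also has a non-scalar endomorphism of degree zero, so the two propositions apply to it. Its arm and leg lengths are all divisible by $e$, and $|\la^\circ|\equiv1$, so (ii) and (iii) both fail for this pair. Hence $\la^\circ$ and $\mu^\circ$ are both rows or both columns, of size greater than $e$. This says that $b,d<e\ls a,c$ or $a,c<e\ls b,d$, which gives (E1).
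\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
By \cite[Corollary 3.12]{fs} we may assume $\kappa_1=\kappa_2=0$. If $(\la,\mu)$ is not exceptional, then by Theorem \ref{main} $S^{(\la,\mu)}$ is indecomposable as a graded module. It is then indecomposable as an ungraded module, by \cite[Theorem 3.2]{gg}. The exceptional pairs are covered by Theorem \ref{known}.
\end{proof}

\section{Concluding remarks}\label{concsec}

\subsection{Other bipartitions}

The construction of the map $\Theta$ in \S\ref{leadsec} works for any two partitions. What is special to hooks is Lemma \ref{homs}. In general one would need to understand homomorphisms between skew Specht modules of arbitrary shape, and also to decide which maps $\Theta$ come from endomorphisms; Lemma \ref{top} shows that not all of them do.

Further decomposable Specht modules can be obtained from the exceptional ones by repeatedly adding all addable nodes of a residue for which there are no removable nodes, or the reverse. It would be interesting to know whether every decomposable Specht module in type $B$ with $e\gs3$ arises in this way. We have no evidence for this beyond the case of bihooks.

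\subsection{Quantum characteristic $2$}

When $e=2$, row modules and column modules coincide, and Lemmas \ref{words} and \ref{homs} fail. A single hook module can then be decomposable, and there are further decomposable Specht modules labelled by bihooks \cite[\S5]{ss}. Speyer and Sutton make a separate conjecture in this case, which our results do not address.

\end{document}
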